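\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cG}{\mathfrak G}
\newcommand{\crscc}{\mathfrak R_{\mathit{scc}}}
\newcommand{\cL}{\mathfrak L}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Pre}{\op{Pre}}
\newcommand{\Post}{\op{Post}}
\newcommand{\Fwd}{\op{Fwd}}
\newcommand{\Bwd}{\op{Bwd}}
\newcommand{\Pick}{\op{Pick}}
\newcommand{\Pivot}{\op{Pivot}}
\newcommand{\Pivots}{\op{Pivots}}
\newcommand{\Colours}{\op{Colours}}
\newcommand{\CJoin}{\op{Join}}
\newcommand{\SCC}{\mathit{SCC}}
\DeclareMathOperator{\ecc}{ecc}
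\SetKwProg{Fn}{Function}{}{}

\title{SCC Decomposition of Edge-Coloured Graphs\\
in Linear Symbolic Time and Constant Symbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured directed graph describes a family of systems over one state
space. Bene\v{s}, Brim, Pastva and \v{S}afr\'anek showed that all its
monochromatic strongly connected components (SCCs) can be found in
$O(p\cdot n\cdot\log n)$ symbolic steps, for $n$ vertices and $p$ colours.
Larsen et al.\ later reduced this to $O(p\cdot n)$. Neither bound is better than
that for treating the colours one at a time.

We give a deterministic algorithm that performs $O(n)$ symbolic steps, whatever
the number of colours, and stores $O(1)$ symbolic objects. The space bound is new
even for ordinary graphs, where the best linear-time algorithm stores $O(\log n)$
vertex sets.

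More precisely, the algorithm performs $O(\Delta+\min\{n,N\})$ steps, of which
$O(\Delta)$ access the graph. Here $N$ is the total number of monochromatic SCCs,
and $\Delta$ is the maximum over the colours of the sum of
$\mathrm{diameter}+1$ over the SCCs of that colour. We prove matching lower
bounds for both terms.
\end{abstract}

\section*{Introduction}

A model with unknown parameters defines one state-transition graph for each
valuation of the parameters. Partially specified Boolean networks in systems
biology and product lines in software engineering are typical examples. The
whole family can be stored as one \emph{edge-coloured graph}, with one colour
per valuation. The long-term behaviour of each member of the family is then
described by the strongly connected components (SCCs) of its colour.

Both the number $n$ of vertices and the number $p$ of colours are usually
exponential in the size of the model. Such graphs are therefore handled
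\emph{symbolically}: an algorithm operates on whole sets of vertex-colour pairs,
represented for instance by binary decision diagrams (BDDs)~\cite{Bryant}. Its
time is the number of these operations, and its space is the number of symbolic
objects that it holds at once.

Bene\v{s}, Brim, Pastva and \v{S}afr\'anek~\cite{BBPS} formulated the coloured
SCC decomposition problem in this setting and solved it in
$O(p\cdot n\cdot\log n)$ steps. The \textsc{ColoredChain} algorithm of Larsen et
al.~\cite{Chain} needs $O(p\cdot n)$ steps, which is the best bound we are aware
of. Both algorithms work on many colours in each step, but their bounds retain
the factor $p$. They are recursive, and different colours may require very
different recursion trees. The factor matters, since $p$ can be far larger than
$n$: one benchmark in~\cite{BBPS} has $2^5$ vertices and about $2^{19}$ colours.

\paragraph{Contribution}
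We remove the factor $p$ and, at the same time, reduce the space to a constant.
Let $\delta(S)$ be the diameter of an SCC $S$, and let $w(G)\le n$ be the sum of
$\delta(S)+1$ over the SCCs of a graph $G$. For a coloured graph, let $\Delta$ be
the largest value of $w$ over its colours, and let $N$ be the total number of
monochromatic SCCs.
\begin{enumerate}
\item The SCCs of an ordinary graph $G$ can be computed in $O(w(G))$ symbolic
steps using $O(1)$ vertex sets (Theorem~\ref{thm:mono}). This time bound was
previously known with $O(\log n)$ sets~\cite{Chain}.
\item The SCCs of all colours of a coloured graph can be computed in
\[
  O(\Delta+\min\{n,N\})\subseteq O(n)
\]
symbolic steps using $O(1)$ symbolic objects (Theorem~\ref{thm:main}). Only the
operations of~\cite{BBPS} are used. When vertices are bit vectors, as in a BDD
representation, $O(\Delta+\log n)$ steps suffice (Corollary~\ref{cor:bdd}).
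\item The bound $O(\Delta+\min\{n,N\})$ is optimal in its model
(Corollary~\ref{cor:tight}).
\end{enumerate}
The first result is the core of the paper and is the reason for the second. An
algorithm with a fixed number of set variables and no other memory has a bounded
number of control states. All colours can then run it side by side, and no
colour has to wait for another. To obtain such an algorithm, we replace the
recursion stack by a path in the graph of components, and we show that three
vertex sets can store such a path as a stack. Pending subproblems are discarded
altogether, and we prove that recomputing them costs only a constant factor.

\subsection*{Structure of the paper}
Section~\ref{sec:problem} defines the problem. Section~\ref{sec:algorithm} fixes
the computation model, recalls the \textsc{Chain} algorithm, presents the new
algorithms, and proves their correctness and complexity.
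Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:bdd}
treats pivot selection for BDDs.

\subsection*{Related Work}
For explicitly given graphs, depth-first search finds the SCCs in linear
time~\cite{Tarjan}. Olaechea et al.~\cite{FTS} adapt this approach to featured
transition systems, with symbolic sets of products and explicit states.

For symbolic graphs, the forward-backward algorithm of Xie and Beerel~\cite{XB}
takes $O(n^2)$ steps. The lock-step algorithm of Bloem, Gabow and
Somenzi~\cite{BGS}, on which~\cite{BBPS} builds, takes $O(n\log n)$ steps.
Gentilini, Piazza and Policriti~\cite{GPP} reach $O(n)$ steps by choosing pivots
along a shortest path to a farthest vertex. Chatterjee, Dvo\v{r}\'ak, Henzinger
and Loitzenbauer~\cite{CDHL} sharpen the analysis of that algorithm to $O(w(G))$
and prove a matching lower bound. As Larsen et al.~\cite{Chain} point out, it may
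store $\Theta(n)$ sets. Their \textsc{Chain} algorithm keeps the time bound with
$O(\log n)$ sets. It is the closest predecessor of our algorithm, and we take
over both its pivot rules and its way of charging a search to a path of
components. For the narrower task of finding only the bottom SCCs, Jakobsen et
al.~\cite{Pendant} give a linear-time algorithm.

We also use two standard devices. One is the execution of divergent control flow
under masks, familiar from data-parallel computing~\cite{HS}. The sets of locked
colours in~\cite{BBPS} play a similar role within a single recursive call. The
other is the symbolic selection of a least element by means of an order
relation, as with the priority functions of Hachtel and Somenzi~\cite{HaSo}.

\section{Problem Definition}\label{sec:problem}

\subsection{Graphs and Strongly Connected Components}

A \emph{graph} is a pair $G=(V,E)$, where $V$ is finite and non-empty and
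$E\subseteq V\times V$. We write $n=|V|$. An \emph{SCC}, or \emph{component}, is
an equivalence class of mutual reachability, and $\SCC(v)$ is the class of $v$.
A path between two vertices of one SCC stays inside that SCC.

\begin{defi}
The \emph{diameter} $\delta(S)$ of an SCC $S$ is the largest distance from one of
its vertices to another, with $\delta(S)=0$ if $|S|=1$. Its \emph{weight} is
$w(S)=\delta(S)+1\le|S|$. The weight $w(G)\le n$ of $G$ is the sum of the weights
of its SCCs.
\end{defi}

For $D\subseteq V$, let $G[D]$ be the induced subgraph. For
$\emptyset\ne A\subseteq D$, let $\ecc_D(A)$ be the largest distance in $G[D]$
from the set $A$ to a vertex reachable from $A$ in $G[D]$.

A set is \emph{SCC-closed} if it is a union of SCCs of $G$. A set $A\subseteq D$
is \emph{forward closed in $D$} if there is no edge from $A$ to $D\setminus A$.
If $D$ is SCC-closed, then so is every set that is forward closed in $D$.

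\subsection{Coloured SCC Decomposition Problem}

\begin{defi}
A \emph{coloured graph} is a triple $\cG=(V,C,E)$, where $C$ is a set of $p\ge1$
colours and $E\subseteq V\times C\times V$. Each colour $c$ determines the graph
$\cG(c)=(V,\{(u,v)\mid(u,c,v)\in E\})$.
\end{defi}

\begin{problem}[Coloured SCC decomposition~\cite{BBPS}]
Given $\cG$, compute the relation
\[
 \crscc=\{(u,c,v)\mid u\text{ and }v\text{ lie in the same SCC of }\cG(c)\}.
\]
\end{problem}

Writing $s(G)$ for the number of SCCs of $G$, we measure an instance by
\[
  \Delta=\max_{c\in C}w(\cG(c))\le n
  \qquad\text{and}\qquad
  N=\sum_{c\in C}s(\cG(c)).
\]

\section{Algorithm}\label{sec:algorithm}

\subsection{Symbolic Computation Model}\label{sec:model}

We use the operations of~\cite{BBPS}. A \emph{symbolic object} is a set or
relation with at most two vertex coordinates and at most one colour coordinate.
Subsets $\mathcal A\subseteq V\times C$ are called \emph{coloured sets}, and
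$\mathcal A(c)=\{v\mid(v,c)\in\mathcal A\}$ is the \emph{section} of $\mathcal A$
at $c$.

An algorithm starts from $\emptyset$, $V$ and $C$. Each of the following is one
\emph{symbolic step}:
\begin{itemize}
\item a union, intersection, difference, product, or test for emptiness;
\item taking a section, projecting out the $i$-th coordinate ($\exists_i$), or
exchanging the coordinates of a binary relation (\textsc{Swap});
\item $\Pick$, which returns an arbitrary element of a non-empty object, whose
entries can then be used as singletons;
\item an \emph{image} of a coloured set, that is, one of
\begin{align*}
 \Post(\mathcal A)&=\{(v,c)\mid\exists u:(u,c)\in\mathcal A,\ (u,c,v)\in E\},\\
 \Pre(\mathcal A)&=\{(u,c)\mid\exists v:(v,c)\in\mathcal A,\ (u,c,v)\in E\}.
\end{align*}
\end{itemize}
Images are the only access to $E$. The derived operations
$\Colours(\mathcal A)=\exists_1(\mathcal A)$ and
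\[
 \CJoin(\mathcal A)=(\mathcal A\times V)\cap(V\times\op{Swap}(\mathcal A))
 =\{(u,c,v)\mid u,v\in\mathcal A(c)\}
\]
take $O(1)$ steps. The \emph{symbolic space} of an algorithm is the largest
number of objects that it holds at one time.

The algorithm of~\cite{BBPS} obeys these restrictions on coordinates and on
access to $E$. They exclude transitive closure by iterative
squaring~\cite{BCMDH}, which needs a third vertex coordinate.

For an ordinary graph we use only subsets of $V$, with the usual $\Pre$ and
$\Post$, and the SCCs are \emph{reported} one at a time. For $A\neq\emptyset$ we
write $\Pivot(A)=\{\Pick(A)\}$. All our upper bounds hold whichever elements
$\Pick$ returns.

\subsection{Forward-Backward Search and the Chain Algorithm}

For $\emptyset\ne A\subseteq D$, the procedure $\Fwd(A,D)$ is breadth-first
search from $A$ in $G[D]$. It computes the layers $L_0=A$ and
\[
  L_{i+1}=(\Post(L_i)\cap D)\setminus(L_0\cup\dots\cup L_i)
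\]
until an empty layer appears, and returns their union. It can also supply the
\emph{last layer}, meaning the last non-empty one. It keeps only the union and
two consecutive layers, and it computes $\ecc_D(A)+1$ images. The procedure
$\Bwd(A,D)$ is the same with $\Pre$ in place of $\Post$. The following
observation underlies the algorithm of~\cite{XB}.

\begin{lem}\label{lem:fb}
Let $D$ be SCC-closed, $y\in D$, and $H=\Fwd(\{y\},D)$. Then $\Bwd(\{y\},H)$
returns $\SCC(y)$ and computes at most $w(\SCC(y))$ images.
\end{lem}
\begin{proof}
We have $\SCC(y)\subseteq H$, and every vertex of $H$ that reaches $y$ is in
$\SCC(y)$. Each vertex of $\SCC(y)$ reaches $y$ inside $\SCC(y)$ in at most
$\delta(\SCC(y))$ steps.
\end{proof}

The backward search is thus paid for by the component $T=\SCC(y)$ that it finds.
The forward search may be much longer. \textsc{Chain}~\cite{Chain} pays for it
through the choice of later pivots. It recurses on $H\setminus T$ with a pivot
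from the last layer of the forward search, and on $D\setminus H$ with a pivot
that is a predecessor of $T$, whenever such pivots exist. In this way it retraces
a path of components from the last layer back to $T$, and the weight of that path
covers the search. The sets of the pending recursive calls have to be stored,
which is the source of the $O(\log n)$ space bound.

\subsection{Deferred Chain Algorithm}

Our algorithm retraces the \emph{whole} path of components before it works on any
of the subproblems that branch off the path. It remembers the path and forgets
the subproblems. A path of components can be stored as follows.

\begin{defi}\label{def:chain}
A \emph{chain} is a sequence $S_1,\dots,S_k$ of distinct SCCs, $k\ge0$, with an
edge from $S_i$ to $S_{i+1}$ for every $i<k$. Its \emph{top} is $S_k$. A triple
$(P,Q,X)$ of vertex sets \emph{encodes} the chain if
\begin{itemize}
\item one of the \emph{classes} $P$, $Q$ is the union of the $S_i$ with odd $i$,
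and the other is the union of the $S_i$ with even $i$;
\item $X=\{x_1,\dots,x_k\}$, where $x_i\in S_i$ for all $i$, and $x_i$ has a
successor in $S_{i+1}$ for $i<k$.
\end{itemize}
We call $x_i$ the \emph{marker} of $S_i$.
\end{defi}

Edges never lead backwards along a chain. Hence the marker of the top is the only
marker without a successor in the opposite class, and two images find it. An
encoded chain can therefore serve as a stack, however long it is.

Algorithm~\ref{alg:mono} keeps such a stack in $(P,Q,X)$. It also keeps the set
$U$ of unreported vertices and the set $Z$ of vertices in components that have
been expanded.

\begin{algorithm}[t]
\Fn{$\op{DeferredChain}(G=(V,E))$}{
  $U\gets V$; $P,Q,X,Z\gets\emptyset$\;
  \While{$U\ne\emptyset$}{
    \If{$X=\emptyset$}{
      $X\gets\Pivot(U)$; $H\gets\Fwd(X,U)$; $P\gets\Bwd(X,H)$\;\label{l:start}
    }
    $Y\gets X\setminus\big((P\cap\Pre(Q))\cup(Q\cap\Pre(P))\big)$\;\label{l:marker}
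    \lIf{$Y\cap P=\emptyset$}{$(P,Q)\gets(Q,P)$}
    $S\gets\Fwd(Y,P)$\;\label{l:top}
    \eIf{$S\cap Z\ne\emptyset$}{
      \textbf{report} $S$\;
      $U\gets U\setminus S$; $P\gets P\setminus S$;
        $X\gets X\setminus S$\;\label{l:pop}
    }{
      $Z\gets Z\cup S$\;\label{l:expand}
      $F\gets\Fwd(S,U)$, with last layer $L$\;\label{l:search}
      $R\gets F\setminus S$; $K\gets L\setminus S$; $A,B\gets\emptyset$\;
      \While{$K\ne\emptyset$}{
        $Y\gets\Pivot(K)$; $H\gets\Fwd(Y,R)$;
          $T\gets\Bwd(Y,H)$\;\label{l:discover}
        $X\gets X\cup Y$; $(A,B)\gets(B\cup T,A)$\;\label{l:alternate}
        $R\gets R\setminus H$; $K\gets\Pre(T)\cap R$\;\label{l:next}
      }
      \If{$A\ne\emptyset$}{
        $X\gets(X\setminus S)\cup\Pivot(S\cap\Pre(T))$\;\label{l:link}
        $P\gets P\cup B$; $Q\gets Q\cup A$\;\label{l:push}
      }
    }
  }
}
\caption{SCC decomposition with a constant number of vertex sets}\label{alg:mono}
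\end{algorithm}

\paragraph{Finding the top}
If the stack is empty, line~\ref{l:start} pushes an arbitrary unreported
component. Lines~\ref{l:marker}--\ref{l:top} then recover the top $S$ and name
the classes so that $S\subseteq P$.

\paragraph{Expansion}
The first time that $S$ is found on top, it is \emph{expanded}
(lines~\ref{l:expand}--\ref{l:push}). We search forward from $S$, and then walk
back from a farthest vertex to $S$, one component at a time. The components of
the walk are collected alternately in $A$ and $B$, and are pushed together at the
end. Of each set $H$ explored on the way, only the component $T$ and its marker
are kept.

\paragraph{Reporting}
The second time that $S$ is found on top, it is reported and popped. Some
successors of $S$ may still be unreported. They remain in $U$ and are discovered
later, so $S$ never has to be recovered a third time.

\paragraph{Example}
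Take the edges $a\to b$, $b\to c$, $c\to b$, $c\to d$, $d\to e$ and $b\to f$, and
let $a$ be the first pivot. The expansion of $\{a\}$ has last layer $\{e\}$. The
walk back has pivots $e,d,c$, with the sets $H$ equal to $\{e\}$, $\{d\}$ and
$\{b,c,f\}$. The stack becomes $\{a\},\{b,c\},\{d\},\{e\}$, with classes
$\{a,d\}$ and $\{b,c,e\}$ and markers $a,c,d,e$. The visit to $f$ is forgotten.
Next, $\{e\}$ and $\{d\}$ are each expanded, which pushes nothing, and reported.
The expansion of $\{b,c\}$ finds $f$ again, pushes $\{f\}$, and moves the marker
from $c$ to $b$. Finally $\{f\}$ is expanded, and $\{f\}$, $\{b,c\}$ and $\{a\}$
are reported.

\subsection{Coloured Deferred Chain Algorithm}

Algorithm~\ref{alg:mono} has no recursion and no counters. After inlining $\Fwd$
and $\Bwd$ and splitting compound expressions, it is a fixed list of instructions
$I_1,\dots,I_\ell$ over a fixed number of set registers $X_1,X_2,\dots$, all
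initially empty. The instruction $I_\ell$ halts, and every other instruction has
one of the forms
\[
  X_r\gets f(X_s,X_t),\qquad
  \textbf{if }X_r=\emptyset\textbf{ goto }j,\qquad
  \textbf{report }X_r.
\]
Here $f$ is $\emptyset$, $V$, $\cup$, $\cap$, $\setminus$, $\Pre$, $\Post$ or
$\Pivot$, and superfluous arguments are ignored. An unconditional jump tests a
register that is always empty.

\paragraph{Independent control for each colour}
Algorithm~\ref{alg:col} runs this list for all colours at once. Each register
$X_r$ becomes a coloured set $\mathcal X_r$, and the set $C_i\subseteq C$ holds
the colours whose next instruction is $I_i$. One \emph{round}, that is, one
iteration of the main while loop, executes each instruction for the colours that
are waiting at it. The operation $\hat f$ applies $f$ to every section. Thus $V$
becomes $V\times C$, the set operations are unchanged, images become coloured
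images, and $\Pivot$ becomes $\Pivots$.

\paragraph{Pivot selection}
The function $\Pivots$ has to retain exactly one vertex of each non-empty
section. Doing this from scratch may take $\min\{n,p\}$ picks per call. We
instead let all calls share their picks. The global set $J$ contains the vertices
picked so far, and the global relation $\cL$ records the order in which they were
picked. Each section retains its earliest vertex from $J$. A new pick is needed
only when some non-empty section misses $J$.

\begin{algorithm}[t]
\Fn{$\op{ColouredDeferredChain}(\cG=(V,C,E))$}{
  $\crscc$, $J$, $\cL$ and all $\mathcal X_r$ are set to $\emptyset$\;
  $C_1\gets C$; $C_2,\dots,C_\ell\gets\emptyset$\;
  \While{$C\setminus C_\ell\ne\emptyset$}{
    \For{$i=1,\dots,\ell-1$}{
      $\Gamma\gets C_i$; $C_i\gets\emptyset$; $\mathcal M\gets V\times\Gamma$\;
      \uIf{$I_i$ is $X_r\gets f(X_s,X_t)$}{
        $\mathcal X_r\gets(\mathcal X_r\setminus\mathcal M)\cup
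         \big(\mathcal M\cap\hat f(\mathcal X_s\cap\mathcal M,
         \mathcal X_t\cap\mathcal M)\big)$\;
      }
      \uElseIf{$I_i$ is the jump to $j$ if $X_r=\emptyset$}{
        $C_j\gets C_j\cup(\Gamma\setminus\Colours(\mathcal X_r))$;
        $\Gamma\gets\Gamma\cap\Colours(\mathcal X_r)$\;
      }
      \ElseIf{$I_i$ reports $X_r$}{
        $\crscc\gets\crscc\cup\CJoin(\mathcal X_r\cap\mathcal M)$\;
      }
      $C_{i+1}\gets C_{i+1}\cup\Gamma$\;
    }
  }
  \Return $\crscc$\;
}
\BlankLine
\Fn{$\Pivots(\mathcal A)$}{
  $\mathcal B\gets\mathcal A\setminus
     \big(V\times\Colours(\mathcal A\cap(J\times C))\big)$\;
  \While{$\mathcal B\ne\emptyset$}{
    $(v,c)\gets\Pick(\mathcal B)$\;
    $J\gets J\cup\{v\}$;
    $\cL\gets\cL\cup\big(\{v\}\times C\times(V\setminus J)\big)$\;
    $\mathcal B\gets\mathcal A\setminus
       \big(V\times\Colours(\mathcal A\cap(J\times C))\big)$\;
  }
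  \Return $\mathcal A\setminus
     \op{Swap}\big(\exists_1((\mathcal A\times V)\cap\cL)\big)$\;\label{l:least}
}
\caption{Coloured SCC decomposition}\label{alg:col}
\end{algorithm}

\subsection{Correctness and Complexity of the Deferred Chain Algorithms}

We begin with Algorithm~\ref{alg:mono}. The first lemma justifies the recovery of
the top of the stack, and the second describes one expansion.

\begin{lem}\label{lem:top}
If $(P,Q,X)$ encodes a chain $S_1,\dots,S_k$ with $k\ge1$, then
lines~\ref{l:marker}--\ref{l:top} of Algorithm~\ref{alg:mono} end with
$S=S_k\subseteq P$ and compute at most $w(S_k)+2$ images.
\end{lem}
\begin{proof}
For $i<k$, the marker $x_i$ has a successor in $S_{i+1}$, which lies in the
opposite class. So line~\ref{l:marker} removes $x_i$. There is no edge from $S_k$
to any $S_i$ with $i<k$, because $S_i$ reaches $S_k$ and the two are distinct
SCCs. So $x_k$ has no successor in the opposite class, and $Y=\{x_k\}$. After the
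possible exchange of the classes we have $S_k\subseteq P$. Since no edge leads
from $S_k$ to $P\setminus S_k$, the search in line~\ref{l:top} returns $S_k$. It
computes at most $\delta(S_k)+1$ images.
\end{proof}

\begin{lem}\label{lem:expand}
Suppose that $U$ is SCC-closed, that $(P,Q,X)$ encodes a chain $S_1,\dots,S_k$ of
components contained in $U$, and that $S=S_k\subseteq P$ is expanded. Then the
inner loop stops after some number $m\ge0$ of iterations. Let $\{y_j\}$, $H_j$
and $T_j$ be the values of $Y$, $H$ and $T$ in iteration $j$, and put
$D_j=H_1\cup\dots\cup H_j$ and $D_0=\emptyset$. Then:
\begin{enumerate}
\item[(a)] the $H_j$ are pairwise disjoint subsets of $F\setminus S$, every $D_j$
is forward closed in $U$, and $T_j=\SCC(y_j)\subseteq H_j$;
\item[(b)] after the expansion, $(P,Q,X)$ encodes the chain
$S_1,\dots,S_k,T_m,\dots,T_1$;
\item[(c)] $\ecc_U(S)\le w(T_1)+\dots+w(T_m)$.
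\end{enumerate}
\end{lem}
\begin{proof}
At the start of iteration $j$ we have $R=(F\setminus S)\setminus D_{j-1}$ and
$K\subseteq R$. The set $H_j\subseteq R$ contains $y_j$ and is then removed from
$R$. Hence the $H_j$ are disjoint and the loop terminates.

(a) The set $F$ is forward closed in $U$. A vertex of $F$ with an edge into $S$
is reachable from $S$ and reaches $S$, so it belongs to $S$. Thus $F\setminus S$
is forward closed in $U$ as well. Suppose that $D_{j-1}$ is forward closed in
$U$. In iteration $j$, the set $R$ is a difference of SCC-closed sets and so is
SCC-closed. Lemma~\ref{lem:fb} gives $T_j=\SCC(y_j)$. A successor in $U$ of a
vertex of $H_j$ lies in $F\setminus S=D_{j-1}\cup R$, and if it lies in $R$, then
it lies in $H_j$. Hence $D_j$ is forward closed in $U$.

If $m=0$, then $L\subseteq S$, so $\ecc_U(S)=0$, and the triple $(P,Q,X)$ is
unchanged. This proves (b) and (c) in that case. From now on let $m\ge1$.

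(b) By line~\ref{l:next}, the vertex $y_j$ has a successor in $T_{j-1}$ for
$2\le j\le m$. We show that there is also an edge from $S$ to $T_m$. Take a path
from $S$ to $T_m$ in $G[F]$, and let $(u,v)$ be the edge by which it first enters
$T_m$. The set $F$ is the union of $S$, $D_{m-1}$, $H_m$ and the final value of
$R$. We exclude the last three as locations of $u$:
\begin{itemize}
\item $u\notin D_{m-1}$, because $D_{m-1}$ is forward closed in $U$ and
$v\in U\setminus D_{m-1}$;
\item $u\notin H_m$, because otherwise $u$ and $y_m$ would reach each other,
whereas $u\notin T_m$;
\item $u\notin R$, because the loop stopped with $\Pre(T_m)\cap R=\emptyset$.
\end{itemize}
So $u\in S$. The argument of $\Pivot$ in line~\ref{l:link} is therefore
non-empty, and the new marker of $S$ has a successor in $T_m$.

The $T_j$ are distinct from each other and from $S$ by (a). They are reachable
from $S$, while $S_1,\dots,S_{k-1}$ are not. So the extended sequence is a chain,
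and $X$ consists of valid markers for it. Line~\ref{l:alternate} produces
$A=T_m\cup T_{m-2}\cup\cdots$ and $B=T_{m-1}\cup T_{m-3}\cup\cdots$. As
$S\subseteq P$, adding $A$ to $Q$ and $B$ to $P$ continues the alternation.

(c) Follow an edge from $S$ into $T_m$, then a shortest path to $y_m$, then an
edge into $T_{m-1}$, and so on, ending at $y_1$. This path lies in $G[U]$ and has
length at most $\sum_j(1+\delta(T_j))$. Since $y_1$ belongs to the last layer
$L$, its distance from $S$ in $G[U]$ is $\ecc_U(S)$.
\end{proof}

\begin{thm}\label{thm:correct}
Algorithm~\ref{alg:mono} terminates. Every SCC of $G$ is pushed, expanded and
reported exactly once, and nothing else is reported.
\end{thm}
\begin{proof}
The following invariant holds at the head of the outer loop: $U$ is the union of
the unreported SCCs, $(P,Q,X)$ encodes a chain of SCCs contained in $U$, and $Z$
is the union of the SCCs expanded so far. It holds initially, with the empty
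chain. Line~\ref{l:start} preserves it by Lemma~\ref{lem:fb}. By
Lemma~\ref{lem:top}, $S$ is then the top of the chain and $S\subseteq P$. So
line~\ref{l:pop} leaves an encoding of the chain without its top. An expansion
preserves the invariant by Lemma~\ref{lem:expand}.

A component that is being pushed lies in $U$ and is not yet on the stack. It
leaves the stack only when it is reported, and then it leaves $U$ for good. So
each SCC is pushed and reported at most once. The test against $Z$ ensures that
it is expanded at most once, and that it is expanded before it is reported. Every
iteration of the outer loop expands or reports a component, so the loop
terminates. At that point $U=\emptyset$, so every SCC has been reported.
\end{proof}

For an SCC $T$, let $e(T)$ be the value of $\ecc_U(T)$ at the moment when $T$ is
expanded. The \emph{discovery search} of $T$ is the call of $\Fwd$ in
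line~\ref{l:start} or line~\ref{l:discover} that leads to $T$ being pushed. The
algorithm discards the result of this search, and it may report many components
before it expands $T$. The next lemma shows that the discovery search can
nevertheless be charged to that expansion.

\begin{lem}\label{lem:defer}
The discovery search of an SCC $T$ computes at most $w(T)+e(T)$ images.
\end{lem}
\begin{proof}
Suppose first that $T$ is pushed in line~\ref{l:start}, with pivot $y$. Then $T$
is expanded in the same iteration, with the same set $U$. The claim follows from
$\ecc_U(\{y\})\le\delta(T)+\ecc_U(T)$.

Otherwise $T=T_j$ in some expansion. We use the notation of
Lemma~\ref{lem:expand}. Let $U$ be the set of unreported vertices during that
expansion, and let $U'\subseteq U$ be the set of unreported vertices when $T_j$
is expanded.

We first show that $H_j\subseteq U'$. The component $T_j$ is expanded the first
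time it is on top. Until then, only components above $T_j$ on the stack are
expanded or reported. All of these are contained in $D_{j-1}$. Indeed, this is
true of $T_{j-1},\dots,T_1$. Expanding a component contained in $D_{j-1}$ pushes
only components that are reachable from it in $G[U]$, and $D_{j-1}$ is forward
closed in $U$. Hence $U\setminus U'\subseteq D_{j-1}$, which is disjoint from
$H_j$.

Now let $z\in H_j$. The vertex $z$ is reachable from $T_j$ in $G[H_j]$, hence in
$G[U']$. So there is a path $\pi$ from $T_j$ to $z$ in $G[U']$ of length at most
$e(T_j)$. It cannot leave $D_j$, which is forward closed in $U$. It cannot enter
$D_{j-1}$ either, since it would have to stay there and $z\notin D_{j-1}$. Thus
$\pi$ lies in $H_j$.

Prefixing $\pi$ with a shortest path from $y_j$ inside $T_j$ shows that $z$ is at
distance at most $\delta(T_j)+e(T_j)$ from $y_j$ in $G[H_j]$. The discovery
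search runs in a set containing $H_j$ and visits exactly $H_j$. It therefore
computes at most $\delta(T_j)+e(T_j)+1$ images.
\end{proof}

\begin{thm}\label{thm:mono}
Algorithm~\ref{alg:mono} stores $O(1)$ vertex sets and executes $O(w(G))$
instructions. It computes at most $6w(G)+7s(G)\le13n$ images and calls $\Pivot$
at most $2s(G)$ times.
\end{thm}
\begin{proof}
The space bound is clear from the pseudocode. By Lemma~\ref{lem:expand}(c),
$e(S)$ is at most the total weight of the components pushed by the expansion of
$S$. Each component is pushed once, so summing over all SCCs gives
\begin{equation}\label{eq:sum}
  \sum_S e(S)\le w(G).
\end{equation}
We charge every image to one SCC. The charges to an SCC $T$ are as follows.
\begin{itemize}
\item \emph{Discovery.} The forward search costs at most $w(T)+e(T)$ by
Lemma~\ref{lem:defer}. The backward search costs at most $w(T)$ by
Lemma~\ref{lem:fb}. Line~\ref{l:next} adds at most one image.
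\item \emph{Recovery.} The component is found on top twice, which costs at most
$2w(T)+4$ by Lemma~\ref{lem:top}.
\item \emph{Expansion.} Line~\ref{l:search} costs $e(T)+1$, and
line~\ref{l:link} costs at most one image. The inner loop is charged to the
components that it discovers.
\end{itemize}
These add up to at most $4w(T)+2e(T)+7$. By~\eqref{eq:sum}, the total is at most
$6w(G)+7s(G)$.

Every iteration of every loop, including those in $\Fwd$ and $\Bwd$, computes an
image. So the number of instructions is within a constant factor of the number of
images, and $s(G)\le w(G)$. Finally, $\Pivot$ is called once for each discovery
and at most once more for each expansion.
\end{proof}

We now turn to Algorithm~\ref{alg:col}.

\begin{lem}\label{lem:pivots}
A call $\Pivots(\mathcal A)$ returns a subset of $\mathcal A$ that contains
exactly one vertex of each non-empty section. Starting from $J=\cL=\emptyset$, a
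sequence of calls on $\mathcal A_1,\dots,\mathcal A_t$ computes no images and
takes
\[
  O\Big(t+\min\Big\{n,\ \sum_{i=1}^t|\Colours(\mathcal A_i)|\Big\}\Big)
\]
symbolic steps.
\end{lem}
\begin{proof}
The set $\mathcal B$ consists of the sections of $\mathcal A$ that miss $J$. So
each iteration of the loop inserts a new vertex into $J$ and removes at least one
colour from $\Colours(\mathcal B)$. This gives both bounds on the total number of
iterations. Each iteration takes $O(1)$ steps, as does the rest of each call, and
$E$ is never accessed.

By construction, $(u,c,v)\in\cL$ exactly when $u\in J$ and $v$ either was
inserted after $u$ or is not in $J$. Line~\ref{l:least} of
Algorithm~\ref{alg:col} removes $(v,c)$ exactly when $(u,c,v)\in\cL$ for some
$u\in\mathcal A(c)$. After the loop, every non-empty section meets $J$. Its
earliest inserted vertex is not removed, and all its other vertices are.
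\end{proof}

\begin{thm}\label{thm:main}
Algorithm~\ref{alg:col} computes the coloured SCC decomposition relation of
$\cG$. It performs $O(\Delta+\min\{n,N\})$ symbolic steps, of which $O(\Delta)$
are images, and it stores $O(1)$ symbolic objects. In particular, it performs
$O(n)$ symbolic steps for any number of colours.
\end{thm}
\begin{proof}
Between iterations of the for loop, the sets $C_1,\dots,C_\ell$ partition $C$.
The \emph{configuration} of a colour $c$ consists of the index $i$ with
$c\in C_i$ and the sections $\mathcal X_r(c)$. Initially it is the initial
configuration of Algorithm~\ref{alg:mono}.

Consider iteration $i$ of the for loop. If $c\notin C_i$, then the mask
$\mathcal M$ leaves the configuration of $c$ unchanged, and nothing of colour $c$
is output. If $c\in C_i$, then its configuration changes as by one execution of
$I_i$ on $\cG(c)$. For $\Pivot$ this follows from Lemma~\ref{lem:pivots}, and all
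other operations act on each section separately. If $I_i$ reports the set
$S=\mathcal X_r(c)$, then the triples of colour $c$ added to the output are
exactly $S\times\{c\}\times S$.

Hence every colour $c$ follows a run of Algorithm~\ref{alg:mono} on $\cG(c)$, for
some choice of pivots. Theorems~\ref{thm:correct} and~\ref{thm:mono} hold for all
such choices. So the run reports exactly the SCCs of $\cG(c)$ and halts after
$O(w(\cG(c)))$ instructions.

In each round, every colour that has not halted executes at least one
instruction. After $O(\Delta)$ rounds all colours have therefore halted, and the
output is $\crscc$. Since $\ell$ is an absolute constant, a round consists of
$O(1)$ symbolic steps and $O(1)$ calls of $\Pivots$. In particular, there are
$O(\Delta)$ images.

Because of the mask, a colour $c$ occurs in the argument of $\Pivots$ only when
its own run calls $\Pivot$. This happens at most $2s(\cG(c))$ times. By
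Lemma~\ref{lem:pivots}, all calls together take $O(\Delta+\min\{n,2N\})$ steps.

The algorithm holds a fixed number of coloured sets and colour sets, the set $J$,
the relations $\cL$ and $\crscc$, and $O(1)$ intermediate results.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that both terms in Theorem~\ref{thm:main} are needed in the model of
Section~\ref{sec:model}, even with unlimited space. The first part of the next
theorem adapts a construction of Chatterjee et al.~\cite{CDHL}, and we include
the short argument for completeness.

\begin{thm}\label{thm:lower}
Consider deterministic algorithms for coloured SCC decomposition.
\begin{enumerate}
\item[(a)] For all $2\le d\le n$ and $p\ge1$, there is a coloured graph with $n$
vertices, $p$ colours, $\Delta=d$ and $N=p$ on which every algorithm computes at
least $d-1$ images.
\item[(b)] For all $n\ge4$ and $1\le p\le n/2$, there is a coloured graph with
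$n$ vertices, $p$ colours, $\Delta=4$ and $N=3p$ on which every algorithm calls
$\Pick$ at least $p/2$ times.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Partition $V$ into non-empty blocks $B_1,\dots,B_d$. Let $G_0$ have all edges
from $B_i$ to $B_j$ for $j\ge i-1$. It is strongly connected and has diameter
$d-1$. For $1\le i<d$, obtain $G_i$ from $G_0$ by deleting the edges from
$B_{i+1}$ to $B_i$. This graph is not strongly connected. For $0\le i<d$, let
$\cG_i$ have the graph $G_i$ in its first colour and the complete graph in every
other colour. Then $\cG_0$ has $\Delta=d$ and $N=p$.

For $A\subseteq V$, the set $\Post(A)$ can differ between $G_0$ and $G_i$ only if
$B_{i+1}$ is the first block that meets $A$. Likewise, $\Pre(A)$ can differ only
if $B_i$ is the last block that meets $A$. So each image distinguishes $\cG_0$
from at most one other $\cG_i$. A run on $\cG_0$ with fewer than $d-1$ images is
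thus also a run on some $\cG_i$ with $i\ge1$, and its output is wrong for one of
the two.

(b) Choose disjoint pairs $\{a_i,b_i\}\subseteq V$ for $1\le i\le p$, and give
colour $c_i$ the edge set $(V\setminus\{a_i,b_i\})^2$. Each colour has three
SCCs, of weights $1$, $1$ and $2$. So $\Delta=4$ and $N=3p$.

Call an object \emph{$i$-blind} if changing a single entry of a tuple from $a_i$
to $b_i$, or conversely, never affects whether the tuple belongs to the object.
The sets $\emptyset$, $V$, $C$ and $E$ are $i$-blind. So is every singleton that
involves neither $a_i$ nor $b_i$. Set operations, products, sections, projections
and swaps preserve this property. Images are composed of these operations and
$E$, so they preserve it too.

The relation $\crscc$ is not $i$-blind, since it contains $(a_i,c_i,a_i)$ but not
$(a_i,c_i,b_i)$. Hence, for every $i$, some call of $\Pick$ returns a tuple that
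contains $a_i$ or $b_i$. One tuple contains at most two vertices.
\end{proof}

\begin{cor}\label{cor:tight}
Let $4\le d\le n$ and $t\ge3$. On coloured graphs with $n$ vertices,
$\Delta\le d$ and $N\le t$, the deterministic worst-case complexity of coloured
SCC decomposition is $\Theta(d+\min\{n,t\})$ symbolic steps. On all coloured
graphs with $n$ vertices and $p$ colours it is $\Theta(n)$, uniformly in $p$.
\end{cor}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}. For the first lower bound,
apply Theorem~\ref{thm:lower}(a) with $p=1$ and Theorem~\ref{thm:lower}(b) with
$p=\min\{\lfloor n/2\rfloor,\lfloor t/3\rfloor\}$. For the second, apply
Theorem~\ref{thm:lower}(a) with $d=n$.
\end{proof}

\section{Pivot Selection with BDDs}\label{sec:bdd}

The term $\min\{n,N\}$ is the cost of telling vertices apart when they can be
named only through $\Pick$. A BDD representation offers more. For a Boolean
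network with $b$ variables we have $V=\{0,1\}^b$, and each set
$V_i=\{v\mid v_i=1\}$ is available as a single decision variable.

\begin{cor}\label{cor:bdd}
If $V=\{0,1\}^b$ and each $V_i$ can be obtained in one step, then $\crscc$ can be
computed in $O(\Delta+\log n)$ symbolic steps with $O(1)$ symbolic objects. The
$O(\log n)$ steps are a precomputation that does not depend on $E$.
\end{cor}
\begin{proof}
Put $\overline V_i=V\setminus V_i$. Start with $\cL=\emptyset$, and for
$i=b,\dots,1$ set
\[
  \cL\gets(\overline V_i\times C\times V_i)\cup
  \big(\cL\setminus(V_i\times C\times\overline V_i)\big).
\]
By induction, after step $i$ we have $(u,c,v)\in\cL$ exactly when
$(u_i,\dots,u_b)$ is lexicographically smaller than $(v_i,\dots,v_b)$. Run
Algorithm~\ref{alg:col} with this $\cL$ and with $J=V$. The loop of $\Pivots$ is
never entered, and each call returns the least vertex of every non-empty section
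in $O(1)$ steps. The $O(\Delta)$ rounds therefore take $O(\Delta)$ steps.
\end{proof}

Here $\cL$ is the lexicographic order, repeated for every colour. That order has
a BDD with $O(\log n)$ nodes when the two copies of each variable are adjacent
and the variables appear in the order $1,\dots,b$. The relation can also be
avoided by using the BDD routine for $\Pivots$ from~\cite{BBPS}, which takes
$O(\log n)$ BDD operations per call. The algorithm then keeps only $O(1)$
coloured sets and colour sets besides its output. It performs $O(\Delta\log n)$
operations, of which still only $O(\Delta)$ are images.

\section{Conclusions}

The SCCs of all colours of an edge-coloured graph can be computed in $\Theta(n)$
symbolic steps, the same order as for a single graph, and with a constant number
of symbolic objects. Both bounds come from a non-recursive linear-time algorithm
for ordinary graphs, whose stack is a path of components stored in three vertex
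sets.

As in the earlier work, the bounds count symbolic operations and objects. They do
not bound the sizes of the BDDs involved. We have not implemented the algorithm,
and colours that are at different instructions may share less structure in a BDD
than colours that move together. The effect on running times for Boolean networks
remains to be measured.

\end{document}
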